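\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\iconv}{\mathrel{\widehat{\approx}}}
\newcommand{\ff}{^{\mathbf{F}}}
\newcommand{\sff}{^{\mathbf{SF}}}
\newcommand{\rel}[1]{\mathrel{#1}}

\begin{document}

\title{Orthogonality Without Left-Linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavazzo's relational form of the Tait--Martin-L\"of technique proves confluence when every redex survives the reduction of its arguments. Rules that test two arguments for equality lack this property. We prove that a many-sorted term rewriting system with no overlaps modulo conversion is confluent, provided that no level of its sort hierarchy both tests and duplicates variables of that level. Orthogonal term rewriting systems are the case without tests. The case without duplication says that every right-linear non-E-overlapping system is confluent, which answers Problem~58 of the RTA list of open problems, posed in 1993. The proof combines an extension of Gavazzo's theorem to rewriting modulo a congruence, valid for arbitrary syntax, with an induction that chooses common reducts at all positions of a conversion at once.
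\end{abstract}

\begin{IEEEkeywords}
Rewriting, Confluence, Non-Left-Linear Rules, Relational Reasoning
\end{IEEEkeywords}

\section{Introduction}

The classical confluence theorem for orthogonal systems~\cite{rosen} has two hypotheses: rules do not overlap, and no left-hand side repeats a variable. Gavazzo~\cite{gavazzo23} replaced them by two relational laws, which say that root reduction is deterministic and that a redex stays a redex when its arguments are reduced. His main theorem derives from these laws, for any notion of syntax in his framework, that full reduction has the diamond property.

The second law fails for a rule such as $\sy d(x,x)\to x$, which \emph{tests} its arguments for equality, since reducing one argument destroys the redex. The law cannot simply be dropped. The system~\cite{klop}
\begin{equation}\label{eq:klop}
\sy d(x,x)\to \sy 0,\quad \sy g(x)\to \sy d(x,\sy g(x)),\quad \sy k\to \sy g(\sy k)
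\end{equation}
has no overlaps of any kind, and yet $\sy k$ reduces to both $\sy 0$ and $\sy g(\sy 0)$, which have no common reduct.

Besides a test, this example uses a rule that \emph{duplicates} a variable. In 1993 Oyamaguchi asked whether duplication is essential: \emph{is every strongly non-overlapping right-linear system confluent?} This is Problem~58 of the RTA list~\cite{rta58}. In October 2026, Sakai, Ogawa, and Oyamaguchi~\cite{soo} reported it as open, and stated the conjecture for the larger class of non-E-overlapping systems.

\subsection{Contribution}

We prove the conjecture, together with a common generalisation of it and of the theorem on orthogonal systems.
\begin{enumerate}
\item We extend Gavazzo's theorem, in its full generality, to systems that are orthogonal only \emph{modulo a congruence} (Theorem~\ref{thm:modulo}). His theorem is the case of the identity congruence.
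\item We prove that \emph{every right-linear non-E-overlapping term rewriting system is confluent} (Theorem~\ref{thm:rl}). This is the main new argument. It puts no restriction on the depth of rules, on collapsing rules, or on the variables that survive in right-hand sides.
\item We combine the two. Rank the sorts so that a subterm never has higher rank than the term containing it. Then \emph{a non-E-overlapping system is confluent if, for each $n$, the rules of rank $n$ are all left-linear or all right-linear in the variables of rank $n$} (Theorem~\ref{thm:main}). Variables of lower rank may be tested and duplicated freely.
\end{enumerate}
System~\eqref{eq:klop} shows that testing and duplicating at the same rank cannot be allowed. Results 2 and 3 concern first-order syntax, and we do not claim them for rules with binders.

\subsection{Related Work}

Problem~58 had been solved for right-ground systems~\cite{oo93}, and then for \emph{simple} right-linear systems, in which no tested variable occurs in the right-hand side~\cite{oot95,to95}. According to~\cite{soo}, the latter was the strongest partial solution. Other results replace right-linearity by bounds on the depth of variables~\cite{gomi} or by weak shallowness~\cite{soo}. Those classes are incomparable with ours.

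Using sorts to confine non-linear variables is an established idea~\cite{atu,fj}, and our treatment of variables of lower rank follows it. The new case is that of tests on variables of the rule's own rank, where the tested terms may contain further tests and need not terminate.

The diagrams of Section~\ref{sec:rl} are unshared versions of the graphs used for congruence closure~\cite{no}. Finite graphs built from a conversion also appear in~\cite{soo,ks}. The proof of Theorem~\ref{thm:modulo} adapts Gavazzo's calculation, whose algebraic setting is developed further in~\cite{gavazzo26}. Lemma~\ref{lem:patterns} is an application of conditional linearisation~\cite{devrijer}.

\section{Prologue: Mending a Redex}

Take the rule $\sy d(x,x)\to\sy g(x)$ and a conversion
\[
\sy d(t_1,t_2)\leftrightarrow^*\sy d(t,t)\to\sy g(t)\leftrightarrow^* s .
\]
Suppose its first part converts $t_1$ and $t_2$ to $t$ in $n_1$ and $n_2$ steps, and its last part has $n_3$ steps. To reduce the left end at the root, we must mend the redex by finding a common reduct $z$ of $t_1$ and $t_2$. Induction on the length of conversions provides one. But we then have to join $\sy g(z)$ with $s$, and the path from $z$ back to $t$ may be longer than $n_1+n_2$. The induction breaks down.

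We therefore postpone the choice of $z$. We move both conversions under $\sy g$ and attach them at $\sy g(t)$. The result is a tree of steps with leaves $\sy g(t_1)$, $\sy g(t_2)$, and $s$. Because $x$ occurs only once in $\sy g(x)$, the tree has $n_1+n_2+n_3$ steps, one fewer than before.

A common reduct of the three leaves is not enough, since it need not be reachable through a common reduct of $t_1$ and $t_2$. So we prove a stronger statement: common reducts can be chosen at \emph{all} positions, in such a way that inner choices reduce to outer ones. The choice made under $\sy g$ is then the required $z$.

\section{Mathematical Preliminaries}

\subsubsection{Relations}
We write $a;b$ for composition in diagrammatic order, $\Delta$ for the identity, $a^\circ$ for the converse, $a^*$ for the reflexive and transitive closure, and $a^=$ for $a\vee\Delta$. A relation $a$ has the \emph{diamond property} if $a^\circ;a\le a;a^\circ$, and is \emph{confluent} if $a^*$ has it. The diamond property implies confluence, and confluence implies $(a\vee a^\circ)^*=a^*;a^{*\circ}$.

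In the framework of~\cite{gavazzo23}, the relations on expressions form a complete lattice in which composition distributes over joins. They carry an operator $\widehat{-}$, called \emph{compatible refinement}, about which we use the following facts from that paper.
\begin{itemize}
\item It is $\omega$-continuous and preserves $\Delta$, composition, and converse.
\item Every \emph{compatible} relation, that is, every $x$ with $\widehat x\le x$, is reflexive.
\end{itemize}
A \emph{congruence} is a compatible equivalence. The \emph{full reduction} of $c$ is $c\ff=\mu x.\,\widehat x;c^=$.

On first-order terms, $\widehat x$ relates each variable to itself, and relates $f(t_1,\dots,t_k)$ to $f(t_1',\dots,t_k')$ when $t_i\rel x t_i'$ for all $i$. The facts above are immediate in this case.

\subsubsection{Term Rewriting}
A \emph{system} is a possibly infinite set of rules $l\to r$ over a many-sorted first-order signature. The two sides of a rule have the same sort, $l$ is not a variable, and every variable of $r$ occurs in $l$. Rules that differ by a renaming are identified. A system is \emph{right-linear} if no right-hand side repeats a variable.

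We write $\to$ for one-step rewriting and $\approx$ for conversion. Thus $t\iconv t'$ says that $t$ and $t'$ have the same head and convertible arguments. The subterm of $t$ at position $\pi$ is $t|_\pi$, and $\varepsilon$ is the root position. A \emph{subpattern} is a proper subterm of a left-hand side, possibly a variable.

\begin{definition}
A \emph{candidate overlap} is a pair $(l_1|_\pi,\,l_2)$, where $l_1\to r_1$ and $l_2\to r_2$ are rules, $\pi$ is a non-variable position of $l_1$, and the rules are distinct if $\pi=\varepsilon$. A system is
\begin{enumerate}
\item \emph{strongly non-overlapping} if no candidate overlap has a common instance after all variable occurrences are renamed apart;
\item \emph{non-$\omega$-overlapping} if no candidate overlap has a common instance among finite or infinite terms, sorts being ignored;
\item \emph{non-E-overlapping} if $l_1|_\pi\sigma\iconv l_2\tau$ holds for no candidate overlap and no substitutions $\sigma,\tau$.
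\end{enumerate}
\end{definition}
For brevity, we call non-E-overlapping systems \emph{separated}. The first two conditions are decidable for finite systems, and each implies the third (Proposition~\ref{prop:syntactic}).

\section{The Tait--Martin-L\"of Technique, Modulo}

\subsection{Orthogonality Modulo a Congruence}

This subsection uses only the relational facts listed above. It therefore applies to every syntax treated in~\cite{gavazzo23}.

\begin{definition}\label{def:modulo}
Let $e$ be a congruence, let $c$ be a relation, and put
\[
F=\mu x.\;e;\widehat x;e;c^=;e .
\]
We say that $c$ is \emph{orthogonal modulo $e$} if
\begin{enumerate}
\item[(O1)] $c^\circ;e;c\le e$;
\item[(O2)] $c^\circ;e;\widehat F\le F;c^\circ;e$;
\item[(O3)] $e\le\widehat e\vee d$ for some $d$ with $F^\circ;d;F\le e$.
\end{enumerate}
\end{definition}
Condition (O2) asks that a redex survive up to $e$. Condition (O3) says that $e$ changes the head of an expression only where all reductions are absorbed by $e$.

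\begin{theorem}\label{thm:modulo}
If $c$ is orthogonal modulo $e$, then $F$ has the diamond property and $e\vee c\ff$ is confluent.
\end{theorem}

\begin{proof}
Put $N=e;\widehat F;e$, so that $F=N;c^=;e$. The relation $F$ is compatible, hence reflexive. Therefore $e\le N\le F$. Both $N$ and $F$ absorb $e$ on either side. From (O2) we get
\begin{equation}\label{eq:push}
c^\circ;N\le F;c^\circ;e,\qquad N^\circ;c\le e;c;F^\circ .
\end{equation}
By continuity, $F$ is the join of the chain given by $F_0=\bot$ and $F_{k+1}=e;\widehat{F_k};e;c^=;e$. We show $F_k^\circ;F\le F;F^\circ$ by induction on $k$. The case $k=0$ is trivial. By (O3) and the induction hypothesis,
\begin{align*}
\widehat{F_k}^\circ;e;\widehat F
&\le \widehat{F_k^\circ;e;F}\vee (F^\circ;d;F)\\
&\le (\widehat F;\widehat F^\circ)\vee e\;\le\; N;N^\circ .
\end{align*}
Hence $F_{k+1}^\circ;F\le e;(c^=)^\circ;N;N^\circ;c^=;e$. Expanding both copies of $c^=$ leaves four relations to be bounded by $F;F^\circ$. The first is $N;N^\circ$, and $N\le F$. For two more, \eqref{eq:push} and (O1) give
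\begin{align*}
c^\circ;N;N^\circ&\le F;(N;c)^\circ\le F;F^\circ,\\
c^\circ;N;N^\circ;c&\le F;c^\circ;e;c;F^\circ\le F;F^\circ .
\end{align*}
The last one, $N;N^\circ;c$, is the converse of $c^\circ;N;N^\circ$. So $F$ has the diamond property.

Now let $G=(e\vee c\ff)^*$. It is the join of the chain of compatible relations $(e;c\ff)^k$, so it is compatible. It is also transitive and contains $e$ and $c$, so $F\le G$ by fixed point induction. Conversely, $e\le F$ and $c\ff\le F$. Thus $G=F^*$, which has the diamond property.
\end{proof}

\begin{remark}
In the notation of~\cite{gavazzo23}, Gavazzo's hypotheses on a ground reduction $a$ are
\[
a[\Delta]^\circ;a[\Delta]\le\Delta,\qquad a[\Delta]^\circ;\widetilde{a\sff}\le a^\circ[a\sff].
\]
Take $c=a[\Delta]$, $e=\Delta$, and $d=\bot$, so that $F=a\sff$. His first law is (O1), and (O3) is trivial. His second law gives (O2), by his nesting inequality $a^\circ[a\sff]\le a\sff;a^\circ[\Delta]$ and his standing assumption that variables are not redexes. So Theorem~\ref{thm:modulo} contains his theorem.
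\end{remark}

To remove the congruence from the conclusion we use a coherence argument, familiar from rewriting modulo equations~\cite{huet}.

\begin{lemma}\label{lem:mend}
Let $e$ be an equivalence with $e\le s^*;s^{*\circ}$ and $e;s\le s^*;e$. If $e\vee s$ is confluent, then so is $s$.
\end{lemma}

\begin{proof}
The relation $s^*;e$ is reflexive and closed under composition on the right with $e$ and with $s$. So it contains $(e\vee s)^*$. Hence $s^{*\circ};s^*\le s^*;e;s^{*\circ}\le s^*;s^{*\circ}$.
\end{proof}

\subsection{Patterns Modulo Conversion}

From now on we work with first-order terms. A \emph{loose instance of $p$ at $\sigma$} is a term obtained from $p$ by replacing each occurrence of each variable $x$ by some term convertible with $x\sigma$. Different occurrences may receive different terms.

\begin{lemma}\label{lem:patterns}
A system is separated if and only if no term is a loose instance of both members of a candidate overlap. In that case, for every subpattern $p$:
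\begin{enumerate}
\item every reduct of $p\sigma$ is a loose instance of $p$ at $\sigma$;
\item if $p\sigma\approx p\tau$, then $x\sigma\approx x\tau$ for every variable $x$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is not a variable, its loose instances at $\sigma$ are $\iconv$-related to $p\sigma$. So separation implies the condition.

Assume the condition. For each rule $l\to r$, let $c$ relate every loose instance $t$ of $l$ to $r\sigma_t$, where $x\sigma_t$ is the subterm of $t$ at the leftmost occurrence of $x$ in $l$. Then ${\to}\le c\ff\le{\approx}$. We claim:
\begin{quote}
$(*)$ If $t$ is a loose instance of a subpattern $p$ at $\sigma$ and $t\rel{c\ff}t'$, then $t'$ is obtained from $t$ by $c\ff$-steps at the variable positions of $p$. In particular, $t'$ is a loose instance of $p$ at $\sigma$.
\end{quote}
This is trivial when $p$ is a variable. Otherwise $t\rel{\widehat{c\ff}}t''\rel{c^=}t'$ for some $t''$, which has the required form by induction on $p$. By assumption, $t''$ is then not a loose instance of any left-hand side. So $t'=t''$. This proves $(*)$, and hence item~1.

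Next, $c$ is orthogonal modulo $\Delta$. It is deterministic by assumption, which gives (O1), and (O3) is trivial. For (O2), let $t$ be a loose instance of $l$ with $t\rel{\widehat{c\ff}}t'$. Applying $(*)$ to the arguments shows that $t'$ is a loose instance of $l$ and that $x\sigma_t\rel{c\ff}x\sigma_{t'}$ for each variable $x$ of $l$. Thus $r\sigma_t\rel{c\ff}r\sigma_{t'}$ and $t'\rel c r\sigma_{t'}$.

By Theorem~\ref{thm:modulo}, $c\ff$ is confluent. So if $p$ and $p'$ are subpatterns and $p\sigma\approx p'\tau$, then by $(*)$ some term is a loose instance both of $p$ at $\sigma$ and of $p'$ at $\tau$. Taking $p=p'$ gives item~2. Finally, if $l_1|_\pi\sigma\iconv l_2\tau$, the same fact applied to each argument gives a common loose instance of $l_1|_\pi$ and $l_2$. So the system is separated.
\end{proof}

The next proposition is known. Its second part is attributed in~\cite{soo} to unpublished work of Oyamaguchi and Hirokawa. We derive that part from the theorem of Kahrs and Smith~\cite{ks}: \emph{in a non-$\omega$-overlapping system, convertible normal forms are equal}. Their theorem is used nowhere else in this paper.

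\begin{proposition}\label{prop:syntactic}
Strongly non-overlapping systems are separated. So are non-$\omega$-overlapping systems.
\end{proposition}

\begin{proof}
The first claim is immediate from Lemma~\ref{lem:patterns}. For the second, suppose that $f(\bar p)\sigma\iconv f(\bar p')\tau$ for a candidate overlap $(f(\bar p),f(\bar p'))$. Forget the sorts, and keep only the two rules concerned and the finitely many rules used in these conversions. Add the rules $\sy h(\bar p)\to\sy 0$ and $\sy h(\bar p')\to\sy 1$, where $\sy h,\sy 0,\sy 1$ are fresh symbols.

The new left-hand sides have no common finite or infinite instance, and their proper subterms are old subpatterns. So the extended system is non-$\omega$-overlapping. But its normal forms $\sy 0$ and $\sy 1$ are convertible, a contradiction.
\end{proof}

\section{Right-Linear Systems}\label{sec:rl}

Throughout this section we fix a separated right-linear system. The argument uses no result of the previous section.

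\subsection{Diagrams and Their Solutions}

A diagram stores a family of convertible terms by listing, at each position, the heads that may occur there.

\begin{definition}
A \emph{forest} is a finite rooted forest whose vertices are alternately \emph{cells} and \emph{nodes}, the roots being cells.
\begin{itemize}
\item Each cell has a sort and at least one child. Its children are called its nodes.
\item Each node is labelled by a symbol $f:\alpha_1\times\dots\times\alpha_k\to\alpha$, where $\alpha$ is the sort of its cell. Its children are an ordered list of cells of sorts $\alpha_1,\dots,\alpha_k$. Variables count as constants here.
\end{itemize}
A \emph{pick} $u$ of a cell consists of one of its nodes, called the \emph{top} of $u$, and a pick of each child of that node.
\end{definition}

A pick $u$ \emph{spells} a term $|u|$. At each position $\pi$ of this term it \emph{visits} one cell and one node, and it determines a pick $u|_\pi$ of that cell.

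\begin{definition}
An \emph{edge} of a cell is a pair $(u,v)$ of picks of that cell such that $|u|=l\sigma$ and $|v|=r\sigma$ for some rule $l\to r$ and some $\sigma$. The edge \emph{leaves} the top of $u$ and \emph{enters} the top of $v$.

A \emph{diagram} is a forest with a finite set of edges such that the nodes of each cell are connected by the edges of that cell, directions being ignored.
\end{definition}

\begin{lemma}\label{lem:conv}
In a diagram, picks of the same cell spell convertible terms. Picks with the same top spell $\iconv$-related terms.
\end{lemma}

\begin{proof}
Use induction on the height of the cell. The second claim follows from the first claim for the children of the top. The first then follows by connectedness, since each edge is a rewrite step.
\end{proof}

\begin{definition}
A \emph{solution} of a diagram assigns to each cell $A$ a term $J(A)$ of its sort, in such a way that
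\begin{equation}\label{eq:sol}
f(J(A_1),\dots,J(A_k))\to^*J(A)
\end{equation}
whenever $A$ has a node with label $f$ and children $A_1,\dots,A_k$.
\end{definition}

By induction on picks, $|u|\to^*J(A)$ for every pick $u$ of $A$. Whether $J$ is a solution does not depend on the edges.

\begin{lemma}[Gluing]\label{lem:glue}
Let $u$ and $v$ be picks of two distinct roots of a diagram, with $|u|=|v|$. For every position, identify the two cells and the two nodes that $u$ and $v$ visit there. The result, with the images of the old edges, is a diagram. The quotient map preserves sorts, labels, the cell of a node, and the ordered children of a node.
\end{lemma}

\begin{proof}
The two picks lie in disjoint trees, and neither visits a vertex twice. So each vertex is identified with at most one other. Identified nodes have the same label, and their children are identified in order. Identified vertices other than the two roots have identified parents. The quotient is therefore a forest, and the quotient map has the stated properties.

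It follows that picks are sent to picks spelling the same terms, and so edges are sent to edges. The nodes of a merged cell form the union of two connected sets with a node in common, so they are connected.
\end{proof}

We call this operation \emph{gluing along $u$ and $v$}. It does not increase the number of edges.

\subsection{Eliminating a Node}

We shall remove a node by contracting its redex. This requires that no other edge depends on the node, and that the pattern of the redex is already in place.

Call a node $\nu$ of a cell $A$ \emph{free} if
\begin{itemize}
\item some edge leaves $\nu$ and no edge enters it, and
\item $\nu$ is visited by neither pick of any edge of a cell other than~$A$.
\end{itemize}

\begin{lemma}[Selection]\label{lem:select}
Suppose that a diagram has an edge, and that in each cell the edges form an undirected tree on the nodes. Then there is a free node $\nu$, with leaving edges $(u_1,v_1),\dots,(u_m,v_m)$, such that:
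\begin{enumerate}
\item there is one rule $l\to r$ with $|u_i|=l\sigma_i$ and $|v_i|=r\sigma_i$ for all $i$;
\item at each non-variable position $\pi\ne\varepsilon$ of $l$, the cell visited by $u_1$ has just one node.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite directed tree with at least one edge has a \emph{source}, that is, a node which some edge leaves and no edge enters. Among the cells having an edge, take one of least depth. Any source in it is free, because its nodes can only be visited by picks of that cell or of its ancestors.

So free nodes exist. Let $\nu$ be one of greatest depth, and let $A$ be its cell. The terms $|u_i|$ are $\iconv$-related by Lemma~\ref{lem:conv}, so item~1 follows from separation.

Suppose that item~2 fails, and let $\pi$ be a shortest position at which it does. Let $B$ be the cell visited by $u_1$ at $\pi$. The cells strictly between $A$ and $B$ have one node each, and hence no edges. Since $B$ has several nodes, it contains a source $\nu'$. We show that $\nu'$ is free, which contradicts the choice of $\nu$.

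Suppose that a pick $w$ visits $\nu'$ and belongs to an edge of a cell other than $B$. That cell is an ancestor of $B$ and has an edge, so it is $A$ or an ancestor of $A$. In either case $w$ visits $\nu$. Since $\nu$ is free, $w=u_i$ for some $i$. Thus $\nu'$ is the top of $u_i|_\pi$, which spells $l|_\pi\sigma_i$.

But some edge leaves $\nu'$, so $\nu'$ is also the top of a pick spelling a redex $l'\sigma'$. Lemma~\ref{lem:conv} gives $l|_\pi\sigma_i\iconv l'\sigma'$ with $\pi\neq\varepsilon$, contrary to separation. So no such $w$ exists, and $\nu'$ is free.
\end{proof}

\begin{proposition}\label{prop:solve}
Every diagram has a solution.
\end{proposition}

\begin{proof}
We use induction on the number of edges of the diagram $D$. If there are none, each cell has one node, and hence one pick. The terms spelled by these picks form a solution.

Otherwise, by discarding edges, we may assume that the edges of each cell form a tree and that some edge remains. Take $\nu$, $l\to r$, and $(u_i,v_i)$ as in Lemma~\ref{lem:select}, and let $A$ be the cell of $\nu$. By item~2 of that lemma, all the $u_i$ visit the same cell $X_\pi$ at each position $\pi\ne\varepsilon$ of $l$, variable positions included. Call $X_\pi$ a \emph{pattern cell} if $l|_\pi$ is not a variable. Pattern cells have one node and no edges.

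We build a smaller diagram $D'$ in five steps. After each gluing we keep the old names for the images of cells and picks.

\emph{Step 1: cut.} Detach the tree below $A$, including $A$ itself. Delete $\nu$, its $m$ edges, and the pattern cells with their nodes. The cells $X_\pi$ at the variable positions of $l$ become roots.

The edges of $A$ formed a tree, and the deleted edges were all those incident to $\nu$. So the remaining nodes of $A$ fall into exactly $m$ connected components, the $i$-th containing the top of $v_i$. Make the $i$-th component a root cell $A_i$, keeping its edges and everything below its nodes. Then $v_i$ is a pick of $A_i$. The trees with roots $X_\pi$ and $A_i$ are pairwise disjoint, and together they form a diagram.

\emph{Step 2: merge the tested arguments.} For each variable $x$ of $l$, fix a position $\pi_x$ at which it occurs. For every other position $\pi$ of $x$ in $l$, the picks $u_1|_{\pi}$ and $u_1|_{\pi_x}$ both spell $x\sigma_1$. Glue along them, one position at a time. All the cells at positions of $x$ are thereby merged into a single root $X_x$.

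\emph{Step 3: build the right-hand side.} Form a tree of the shape of $r$. At each non-variable position put a fresh cell with one node, labelled by the symbol of $r$ at that position. At the position of a variable $x$ put the tree of $X_x$. \emph{Since $r$ is linear, each $X_x$ is used at most once}, so the result is a forest and no edge is copied. The unused cells $X_x$ remain roots.

Let $Y$ be the root of this tree, so that $Y=X_x$ if $r=x$. For each $i$, the fresh nodes and the picks $u_i|_{\pi_x}$ form a pick $w_i$ of $Y$ with $|w_i|=r\sigma_i=|v_i|$.

\emph{Step 4: merge the targets.} For $i=1,\dots,m$ in turn, glue the roots $A_i$ and $Y$ along $v_i$ and $w_i$. The two roots are distinct each time, since $A_i$ took no part in the earlier gluings.

\emph{Step 5: graft.} Put the resulting tree of $Y$ in the place of $A$.

Let $\varphi$ send $A$ to $Y$, and send every other undeleted cell or node of $D$ to its image. By Lemma~\ref{lem:glue}, $\varphi$ preserves the label, the cell, and the ordered children of every undeleted node. Since $\nu$ is free, the picks in edges of proper ancestors of $A$ avoid $\nu$, and therefore avoid all deleted vertices. So $\varphi$ sends these edges to edges as well. We have obtained a diagram $D'$ with at least $m\ge1$ fewer edges than $D$. By induction it has a solution $J'$.

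Define a substitution $\theta$ on the variables of $l$ by $x\theta=J'(X_x)$, and put
\[
J(B)=\begin{cases}
l|_\pi\theta&\text{if $B$ is the pattern cell $X_\pi$,}\\
J'(\varphi B)&\text{otherwise.}
\end{cases}
\]
By Step~2, the equation $J(X_\pi)=l|_\pi\theta$ also holds at every variable position $\pi$ of $l$.

We check~\eqref{eq:sol} at each node of $D$. At an undeleted node it is the condition for $J'$ at the image of that node. At the node of a pattern cell its two sides are equal. At $\nu$ its left side is $l\theta$, and
\[
l\theta\to r\theta\to^*J'(Y)=J(A).
\]
Here the second reduction follows by induction on $r$, from the conditions for $J'$ at the images of the fresh nodes of Step~3.
\end{proof}

\subsection{Confluence}

\begin{theorem}\label{thm:rl}
Every separated right-linear system is confluent.
\end{theorem}

\begin{proof}
A step $C[l\sigma]\to C[r\sigma]$ gives a diagram with one root, as follows. At each position of $C$ other than the hole, put a cell with one node. At the hole, put a cell with two nodes, which are the tops of disjoint copies of $l\sigma$ and $r\sigma$, and join them by one edge. Both terms of the step are spelled by picks of the root.

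Let $t_0\leftrightarrow t_1\leftrightarrow\dots\leftrightarrow t_n$ be a conversion with $n\ge1$. Take disjoint diagrams for its steps, and glue them successively along the picks spelling $t_1,\dots,t_{n-1}$. In the resulting diagram, $t_0$ and $t_n$ are spelled by picks of the root $A$. Proposition~\ref{prop:solve} gives a solution $J$, and both terms reduce to $J(A)$.
\end{proof}

Together with Proposition~\ref{prop:syntactic}, this answers Problem~58.

\begin{corollary}
A right-linear system is confluent if it is strongly non-overlapping or, more generally, non-$\omega$-overlapping.
\end{corollary}

\begin{example}\label{ex:rl}
The following relative of~\eqref{eq:klop} is confluent:
\[
\sy d(x,x)\to x,\quad \sy g(x)\to \sy d(\sy k,\sy g(x)),\quad \sy k\to \sy g(\sy k).
\]
It is not left-linear, terminating, simple right-linear, or weakly shallow.
\end{example}

\section{Testing and Duplicating Together}

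We now allow both kinds of non-linearity in one system.

\begin{definition}
A \emph{ranking} assigns a natural number to each sort, in such a way that no argument sort of a symbol has higher rank than its result sort. The rank of a term or of a rule is the rank of its sort. A variable of a rule is \emph{principal} if it has the same rank as the rule.

Rank $n$ \emph{tests} if some rule of rank $n$ repeats a principal variable in its left-hand side. It \emph{duplicates} if some rule of rank $n$ repeats a principal variable in its right-hand side. A system is \emph{stratified} if it has a ranking in which no rank both tests and duplicates.
\end{definition}

Left-linear systems and right-linear systems are stratified, by the constant ranking.

\begin{theorem}\label{thm:main}
Every separated stratified system is confluent.
\end{theorem}

\begin{proof}
We prove confluence on terms of rank at most $n$, by induction on $n$. All relations below are restricted to these terms. Call a term or a rule \emph{low} if its rank is less than $n$. Let $e$ be the conversion generated by the low rules, and let $c$ consist of the pairs $(l\sigma,r\sigma)$ for the rules $l\to r$ of rank $n$.

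Subterms of low terms are low, and low rules apply only to low subterms. So $e$ coincides with $\approx$ on low terms, and with $\widehat e$ on terms of rank $n$. The low rules act separately on the maximal low subterms of a term. By the induction hypothesis, any finitely many $e$-related terms therefore have a common reduct under the low rules.

\emph{Redexes can be mended.} We show $e;{\to}\le{\to^*};e$. This is trivial for low steps. Let $t\rel e l\sigma$, where $l\to r$ has rank $n$. Each maximal low subterm $p$ of $l$ is a subpattern, and the corresponding subterm of $t$ has a common reduct with $p\sigma$. By Lemma~\ref{lem:patterns}(1), that reduct is a loose instance of $p$ at $\sigma$.

So $t$ reduces to a term obtained from $l$ by replacing each occurrence of each variable $x$ by a term $e$-related to $x\sigma$. Joining the terms at the occurrences of each variable by low rules, we get
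\[
t\to^*l\tau\to r\tau\rel e r\sigma
\]
for some $\tau$. The same argument applies inside a context, because all symbols above the redex have rank $n$ and are preserved by $e$.

By Lemma~\ref{lem:mend}, it now suffices to show that $e\vee{\to}$ is confluent. We shall use the following consequence of separation and Lemma~\ref{lem:patterns}(2).
\begin{quote}
$(\dagger)$ If $l_1\sigma\iconv l_2\tau$ for two rules, then the rules are the same, and $x\sigma\approx x\tau$ for each of their variables $x$.
\end{quote}

\emph{Case 1: rank $n$ does not test.} We check that $c$ is orthogonal modulo $e$. This suffices by Theorem~\ref{thm:modulo}, since $(e\vee c\ff)^*=(e\vee{\to})^*$.

The relation $F$ of Definition~\ref{def:modulo} is contained in $\approx$, so on low terms it is contained in $e$. Hence (O3) holds with $d$ the restriction of $e$ to low terms.

For (O1), let $l_1\sigma\rel e l_2\tau$. By $(\dagger)$ both rules are the same rule $l\to r$, and $x\sigma\rel e x\tau$ for low $x$. This also holds for principal $x$, since all symbols above $x$ in $l$ have rank $n$. So $r\sigma\rel e r\tau$.

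For (O2), fix a rule $l\to r$ of rank $n$ and a substitution $\sigma$. Call $\tau$ an \emph{update for $p$} if $x\sigma\rel F x\tau$ for all $x$, and $\tau$ differs from $\sigma$ only on principal variables occurring in $p$. We claim that if $p$ is a proper subterm of $l$ and $p\sigma\rel F t$, then $t\rel e p\tau$ for some update $\tau$ for $p$.

The proof is by induction on $p$. If $p$ is low, take $\tau=\sigma$. If $p$ is a principal variable, map it to $t$. Otherwise, there are $t'$ and $t''$ with
\[
p\sigma\rel{(e;\widehat F;e)}t'\rel{c^=}t''\rel e t .
\]
On terms of rank $n$ we have $e;\widehat F;e=\widehat{e;F;e}=\widehat F$. Thus $p\sigma\iconv t'$, and separation shows that $t'$ is not a redex. So $t'=t''$ and $p\sigma\rel{\widehat F}t$. The induction hypothesis gives an update for each argument of $p$. These combine into one, because no principal variable is repeated. This proves the claim.

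If now $l\sigma\rel{(e;\widehat F)}t$, then $l\sigma\rel{\widehat F}t$. Combining updates for the arguments of $l$ in the same way, we obtain $\tau$ with $r\sigma\rel F r\tau\rel{c^\circ}l\tau\rel e t$. This is (O2).

\emph{Case 2: rank $n$ does not duplicate.} Consider the terms built from the symbols and variables of rank $n$ and from one new constant for each conversion class of low terms. Let $[t]$ be obtained from $t$ by replacing each maximal low subterm by its class. The map $t\mapsto[t]$ is surjective, and its kernel is $e$.

Let $R'$ consist of the rules $[l\theta]\to[r\theta]$, where $l\to r$ has rank $n$ and $\theta$ substitutes for its low variables only. This system is right-linear, and its steps are exactly the images of steps by rules of rank $n$. Hence $[t]$ reduces to $[t']$ in $R'$ if and only if $t\rel{(e\vee{\to})^*}t'$. Likewise, $[t]$ and $[t']$ are convertible in $R'$ if and only if $t\approx t'$.

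The system $R'$ is separated. Indeed, let $\pi$ be a non-variable position of $[l_1\theta_1]$, and suppose that instances of $[l_1\theta_1]|_\pi$ and $[l_2\theta_2]$ have the same head and convertible arguments. That head has rank $n$, so $\pi$ is a non-variable position of $l_1$. Choosing representatives, we get $l_1|_\pi\sigma\iconv l_2\tau$, where $\sigma$ extends $\theta_1$ and $\tau$ extends $\theta_2$. Separation gives $\pi=\varepsilon$. By $(\dagger)$, the two original rules are the same and $x\theta_1\approx x\theta_2$ for each of their low variables. So the two rules of $R'$ are the same.

By Theorem~\ref{thm:rl}, $R'$ is confluent, and therefore so is $e\vee{\to}$.
\end{proof}

\begin{remark}
A many-sorted system is confluent if and only if it is confluent after its sorts are forgotten~\cite{at}. So Theorem~\ref{thm:main} applies to every unsorted separated system that can be given a stratified typing.
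\end{remark}

\begin{example}
Give the symbols of Example~\ref{ex:rl} a sort $\alpha$ of rank $0$. Add a sort $\beta$ of rank $1$, symbols $\sy h:\alpha\times\alpha\times\beta\to\beta$ and $\sy p:\beta\times\beta\to\beta$, and the rule
\[
\sy h(x,x,y)\to\sy p\bigl(y,\sy h(x,\sy g(x),y)\bigr).
\]
This rule tests $x$ and duplicates both $x$ and $y$. However, rank $0$ does not duplicate and rank $1$ does not test. The system is strongly non-overlapping, so it is confluent.
\end{example}

\subsection{Sharpness}

System~\eqref{eq:klop} shows that stratification cannot be dropped. Three other natural strengthenings also fail.

\subsubsection{Overlaps} Absence of critical pairs cannot replace separation. Huet's right-linear system~\cite{huet}
\[
\sy d(x,x)\to\sy 0,\quad \sy d(x,\sy g(x))\to\sy 1,\quad \sy k\to\sy g(\sy k)
\]
has no critical pairs, but $\sy d(\sy k,\sy k)$ reduces to both $\sy 0$ and $\sy 1$.

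\subsubsection{Counting Occurrences} Right-linearity cannot be weakened to the condition that no variable occurs more often on the right than on the left. Consider this variant of~\eqref{eq:klop}:
\begin{gather*}
\sy d(x,x)\to\sy 0,\qquad \sy k\to\sy g(\sy k,\sy k),\\
\sy g(x,x)\to\sy d(x,\sy g(x,\sy k)).
\end{gather*}
Here $\sy k\to^*\sy d(\sy k,\sy g(\sy k,\sy k))\to^*\sy 0$, and hence $\sy k\to^*\sy g(\sy 0,\sy k)$. A reduction from $\sy g(\sy 0,\sy k)$ to $\sy 0$ would have to pass through $\sy d(\sy 0,\sy g(\sy 0,\sy k))$, and would then contain a shorter such reduction. So there is none.

\subsubsection{The Diamond Property} The conclusion of Theorem~\ref{thm:rl} cannot be strengthened to the diamond property of full reduction. Take $\sy d(x,x)\to\sy 0$ together with $\sy k_1\to\sy k_2$ and $\sy k_2\to\sy k_3$. One full reduction step takes $\sy d(\sy k_1,\sy k_2)$ to $\sy 0$, and another takes it to $\sy d(\sy k_1,\sy k_3)$. The latter term needs two such steps to reach $\sy 0$.

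\section{Conclusion}

In a first-order system without overlaps modulo conversion, confluence can fail only if testing and duplication meet at the same rank. When there are no tests, redexes survive and the Tait--Martin-L\"of technique applies. When there is no duplication, redexes can be mended, because the conversions needed to mend them move into the right-hand side without being copied.

\subsection{Future Work}

Theorem~\ref{thm:modulo} allows trivial root overlaps and arbitrary syntax, whereas Theorem~\ref{thm:rl} allows neither. We leave both extensions open.
\begin{enumerate}
\item \emph{Trivial overlaps.} The right-linear rules $\sy f(x,x,y)\to\sy p(x,y)$ and $\sy f(x,y,y)\to\sy p(y,x)$ agree on their common instances. If edges of both kinds leave one node, then connecting their targets requires the cell of the middle argument under both arguments of $\sy p$. Our count of edges then need not decrease.
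\item \emph{Binders.} A natural analogue of Theorem~\ref{thm:rl} would concern affine higher-order systems. A bound variable may label several nodes of a diagram even when it occurs at most once in each term, so substituting a cell for it does not preserve forests.
\end{enumerate}

\end{document}
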